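\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\SEP}{SEP}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator*{\E}{E}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\prad}{p_{\mathrm{rad}}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Tight Inapproximability of the Separation Modulus\\ of a Finite Metric Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We consider the problem of randomly partitioning a given finite metric space into small clusters so that nearby points are rarely separated. The best quality that can be reached at all scales, with clusters measured by their diameter, is the separation modulus of the space. Krauthgamer and Roughgarden gave a $2$-approximation for the optimal partition when clusters are measured by their radius. Their algorithm approximates the separation modulus within a factor of $4$.

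We show that both factors are optimal. Under the Unique Games Conjecture and randomized reductions, it is NP-hard to approximate the separation modulus within $4-\eps$. The radius problem is hard within $2-\eps$, even if the radius may be exceeded by any constant factor.

We also show that at a single scale the diameter problem has no constant factor approximation, even if the diameter may be exceeded by a factor of $2-\eps$.
\end{abstract}

\section{Introduction}

A random partition of a finite metric space $(X,d)$ has \emph{rate} $p$ if any two points $x,y$ fall into different clusters with probability at most $p\cdot d(x,y)$. Let $p(\Delta)$ be the smallest rate of a random partition whose clusters always have diameter at most $\Delta$. The \emph{separation modulus} of $X$ is
\[
  \SEP(X)=\sup_{\Delta>0}\ \Delta\cdot p(\Delta).
\]
We write $\prad(\Delta)$ for the smallest rate when each cluster must instead lie in a ball of radius $\Delta$ centered at a point of $X$. Given the distance matrix of $X$, the goal is to compute these quantities.

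Such partitions are called separating, or Lipschitz, decompositions. Bartal \cite{Bar96} used them to embed metrics into random trees, and showed that $\SEP(X)=O(\log|X|)$, which is tight in the worst case. They have since become a basic tool in approximation algorithms \cite{CKR04,FRT04} and in the extension of Lipschitz functions \cite{LN05}. We refer to Naor \cite{Nao21} for an extensive study of the separation modulus.

Krauthgamer and Roughgarden \cite{KR11} initiated the search for decompositions that are nearly optimal for the input at hand. Using a linear program and the rounding of Kleinberg and Tardos \cite{KT02}, they approximated $\prad(\Delta)$ within a factor of $2$. This is sometimes quoted as a $2$-approximation for $\SEP(X)$ itself, for instance in \cite{GN25}. However, the linear program controls the radius of the clusters. Passing to the diameter costs a second factor of $2$, so the guarantee for $\SEP(X)$ is $4$ (see Section~\ref{sec:alg}).

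To our knowledge it has remained open whether either loss is necessary, and we know of no earlier inapproximability bound for these problems. The closest results concern problems that minimize the \emph{total} weight of separated pairs. Under the Unique Games Conjecture of Khot \cite{Kho02}, Uniform Metric Labeling is hard within $2-\eps$ \cite{MNRS08}, and Multicut is hard within every constant \cite{CKKRS06}. Our main result is that both losses are necessary, and that they occur together.

\begin{theorem}\label{thm:sep}
Assume the Unique Games Conjecture. For every $\eps>0$, approximating $\SEP(X)$ within a factor of $4-\eps$ is NP-hard under randomized reductions.
\end{theorem}

The same instances show that the algorithm of \cite{KR11} is optimal for the radius problem, and that larger clusters do not help.

\begin{theorem}\label{thm:rad}
Assume the Unique Games Conjecture. For all $\eps>0$ and $C\ge1$, it is NP-hard under randomized reductions to distinguish $\prad(1)\le1$ from $\prad(C)>2-\eps$.
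\end{theorem}

Finally, consider the diameter problem at one scale $\Delta$. The algorithm finds a partition of diameter $2\Delta$ and rate $2p(\Delta)$. With any smaller constant in place of the factor $2$ in the diameter, no constant approximation of the rate is possible.

\begin{theorem}\label{thm:diam}
Assume the Unique Games Conjecture. For every $\eps\in(0,1)$, given $X$ and $\Delta$, it is NP-hard under randomized reductions to distinguish $p(\Delta)\le\eps$ from $p((2-\eps)\Delta)>1$.
\end{theorem}

A proof of the Unique Games Conjecture was recently announced in the preprint \cite{Ope26}. We do not rely on it. Granting that result, the three theorems exclude polynomial time algorithms under the sole assumption $\mathrm{NP}\not\subseteq\mathrm{BPP}$.

\subsection{Techniques and Proof Ideas}

The rate constrains \emph{every} pair of points, while a good labeling of a Unique Games instance satisfies only \emph{most} constraints. One constraint that is always violated already ruins the rate. We therefore need a distribution over labelings under which each individual constraint is usually satisfied. To get it, we place $t$ systems of affine constraints on a common sparse random graph, with each system inheriting a good labeling. An edge then causes trouble only if it is violated in many of the systems. We prove that the neighborhood of these edges is a forest. On a forest all constraints can be satisfied, and we switch between the two solutions at a random distance. The sampling follows Trevisan \cite{Tre01}. As in Lee and Manurangsi \cite{LM23}, a soundness that is polynomially small in the alphabet size keeps the degree independent of the alphabet.

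The metric is built from two such games, each contributing a factor of $2$. Both parts use the fact that all shifts $z+a$ of a good labeling $z$ of an affine game are good. This use of affine games in a completeness proof appears in Stankovi\'c \cite{Sta22}, and multiple good labelings were used earlier by Chatziafratis, Gupta, and Lee \cite{CGL20}.

A point of our space consists of a vertex of the first game and a long code string, whose entries we call \emph{tags}. A labeling selects one entry of each string, and we cluster the points by the selected tag. Under a random shift the selected position is uniform, so two strings at one vertex are separated with probability equal to their relative Hamming distance. This gives clusters of diameter $1$ and rate $1$. In the soundness case we use Friedgut's theorem, as in \cite{CKKRS06}, to show that almost all strings over a given set of $k$ tags lie in one cluster. Now take $k+1$ tags. Unless all their $k$-subsets select the same cluster, a $2/(k+1)$ fraction of the pairs of subsets disagree, although their strings can be matched at average distance $1/k$. This is the integrality gap example of \cite{KT02}, and it forces a rate close to $2$.

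We must also show that the $k$-subsets rarely select the same cluster, even when clusters have diameter almost $2R$ for a large constant $R$. This is the role of the second game. A tag is a long tuple of labeled vertices of that game. Points whose tags are compatible are within distance $R$, and points whose tags conflict in many coordinates are at distance $2R$. In the completeness case the shifts of a good labeling split the tags into compatible classes, which gives clusters of diameter $R$ and a tiny rate. In the soundness case, if the $k$-subsets often agreed, then a walk that replaces one tag at a time would often stay in one cluster for a long time. From such a walk we decode a labeling of the second game. The separation modulus is therefore at most $R$ in one case and almost $2\cdot2R$ or more in the other.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and states the results we use. Section~\ref{sec:pointwise} constructs the games in which every constraint is usually satisfied. Section~\ref{sec:hardness} gives the reduction to metric spaces and proves the three theorems. Section~\ref{sec:alg} recalls the matching algorithm.

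\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$. For strings $x,y$ of equal length, $\Ham(x,y)$ is the fraction of positions in which they differ. Total variation distance is denoted by $\TV$. A \emph{random edge} $(u,v)$ of a graph is a uniformly random edge with a uniformly random orientation, and a \emph{random vertex} is the tail of a random edge.

Separation probabilities satisfy the triangle inequality. Hence, in the shortest path metric of a weighted graph, a random partition has rate $p$ as soon as every edge is separated with probability at most $p$ times its length.

An instance of Unique Games is a graph in which each edge $(u,v)$ carries a permutation $\pi_{uv}$ of a finite alphabet. A labeling $z$ satisfies the edge if $z(v)=\pi_{uv}(z(u))$. The value of the instance is the largest fraction of edges that one labeling satisfies.

\begin{conjecture}[Unique Games Conjecture \cite{Kho02}]
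For each $\gamma>0$ there is an alphabet over which it is NP-hard to distinguish instances of value at least $1-\gamma$ from instances of value at most $\gamma$.
\end{conjecture}

We use the conjecture only through the following result of Khot, Kindler, Mossel, and O'Donnell.

\begin{theorem}[{\cite[Corollary 13]{KKMO07}}]\label{thm:kkmo}
Assume the Unique Games Conjecture. Let $\gamma\in(0,1/100)$ and let $L$ be sufficiently large. Given a list of equations $z(v)-z(u)=c$ over $\Z_L$, with $u\ne v$, it is NP-hard to distinguish value at least $1-\gamma$ from value at most $L^{-\gamma/3}$.
\end{theorem}

The exponent in \cite{KKMO07} is $\gamma/(2-\gamma)$. The slack in our statement absorbs the usual removal of weights and loops.

\begin{definition}\label{def:game}
A \emph{$t$-fold game} over $\Z_L$ is a simple graph $G=(V,E)$ with $E\neq\emptyset$, together with vectors $c_{uv}=-c_{vu}\in\Z_L^t$ for its edges.
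\begin{itemize}
\item $G$ is \emph{$\eta$-pointwise satisfiable} if there is a random pair $(i,z)$, with $i\in[t]$ and $z\colon V\to\Z_L$, such that $(i,z(v))$ is uniform on $[t]\times\Z_L$ for every $v\in V$, and
\[
 \Pr[z(v)-z(u)\ne(c_{uv})_i]\le\eta\quad\text{for every edge }(u,v).
\]
\item $G$ is \emph{$s$-sound} if for all $f,f'\colon V\to\Z_L^t$ and a random edge $(u,v)$,
\[
 \Pr[f'(v)-f(u)-c_{uv}\text{ has a zero entry}]\le s.
\]
\end{itemize}
\end{definition}

By averaging, the last bound also holds for random functions $f,f'$ chosen independently of the edge.

The total influence $\Inf(F)$ of $F\colon\{0,1\}^m\to\{0,1\}$ is the sum, over the $m$ bits, of the probability that flipping that bit of a uniform input changes $F$.

\begin{theorem}[Friedgut \cite{Fri98}]\label{thm:friedgut}
For all $I,\theta>0$ there is $j=j(I,\theta)\ge1$ such that every Boolean function $F$ with $\Inf(F)\le I$ agrees, on all but a $\theta$ fraction of inputs, with a Boolean function of at most $j$ bits.
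\end{theorem}

\begin{lemma}[Correlated sampling \cite{KT02}]\label{lem:cs}
Let $(\mu_x)$ be a finite family of distributions on a finite set. There are jointly distributed random variables $C_x\sim\mu_x$ such that, for all $x,y$ and $C$,
\[
 \Pr[C_x=C_y=C]\ge\frac{\min(\mu_x(C),\mu_y(C))}{1+\TV(\mu_x,\mu_y)}.
\]
In particular, $\Pr[C_x\ne C_y]\le2\TV(\mu_x,\mu_y)$.
\end{lemma}

\begin{proof}
Draw a sequence of independent uniform pairs $(C,\theta)$ with $\theta\in[0,1]$, and let $C_x$ come from the first pair with $\theta<\mu_x(C)$. The right-hand side is the probability that the first pair accepted by $x$ or by $y$ is accepted by both and has first component $C$. Summing over $C$ gives the last claim.
\end{proof}

Finally, we use two Chernoff bounds. If $Y$ is binomial with mean at most $\lambda$, then $\Pr[Y\ge2\lambda]\le e^{-\lambda/3}$, and $\Pr[Y\ge y]\le2^{-y}$ for $y\ge6\lambda$.

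\section{Reduction from Unique Games to Pointwise Satisfiable Games}\label{sec:pointwise}

In this section we prove that the two properties in Definition~\ref{def:game} are hard to tell apart. The graph is a sparse random sample from a $t$-fold product of the instance in Theorem~\ref{thm:kkmo}. Each coordinate occasionally restarts at a random place. The restarts make violations at distant edges nearly independent, so long chains of heavily violated edges do not occur.

\begin{theorem}\label{thm:pointwise}
Assume the Unique Games Conjecture. For all $\eta,s\in(0,1/2)$ there are $t,L\in\mathbb N$ and a randomized polynomial time reduction from 3SAT to $t$-fold games $G$ over $\Z_L$ which has the following properties with probability at least $0.9$.
\begin{itemize}
\item \emph{Completeness:} If the formula is satisfiable, then $G$ is $\eta$-pointwise satisfiable.
\item \emph{Soundness:} If the formula is unsatisfiable, then $G$ is $s$-sound.
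\end{itemize}
\end{theorem}

\begin{proof}
We may assume that $\eta$ is rational. Put $\gamma=\eta/50$ and $K=\lceil2/\eta\rceil$. Fix an integer $h$ with $(1-\gamma)^h\le\gamma$, and put $b=h+2K+2$. Choose first $t\ge18/(\gamma s)$ and then $L$ so large that Theorem~\ref{thm:kkmo} applies and
\begin{equation}\label{eq:tL}
 2\,(64t^4)^{2b}\,2^{-\eta t/2}\le\tfrac12,
 \qquad
 2^{t^2}(5t)^{st^2/2}L^{-t}\le\tfrac12 .
\end{equation}

\paragraph{Construction.}
Take the system of equations from Theorem~\ref{thm:kkmo}. Let $\Omega$ be the list of its equations, each in both orientations $(u,v,c)$ and $(v,u,-c)$. The first component is called the tail. A \emph{step} is a random triple $(\omega,\omega',c)\in\Omega\times\Omega\times\Z_L$, drawn as follows.
\begin{itemize}
\item With probability $1-\gamma$, pick $(u,v,c)\in\Omega$ uniformly. Then pick $\omega$ and $\omega'$ uniformly among the elements of $\Omega$ with tails $u$ and $v$, respectively.
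\item With probability $\gamma$, pick $\omega,\omega',c$ independently and uniformly. We call this a \emph{restart}.
\end{itemize}
In both cases $\omega$ and $\omega'$ are uniform, and $(\omega',\omega,-c)$ has the same law as $(\omega,\omega',c)$. Let
\[
 r=\lceil\log_2|\Omega|^t\rceil,\quad g=2br,\quad M=(4t^2)^g,\quad
 V=\Omega^t\times[M],\quad N=|V|,\quad m=t^2N .
\]
All these numbers are polynomial in $|\Omega|$. A \emph{move} consists of $t$ independent steps and two independent uniform elements of $[M]$. It specifies two vertices $w,w'\in V$ and a vector $c_{ww'}\in\Z_L^t$. We sample $m$ independent moves as edges. We then delete every edge that lies on a cycle of length at most $g$, including loops and parallel edges. The result is $G$.

Let $Q$ be the transition matrix on $V$ defined by a move. Since the last coordinate is resampled, $\operatorname{tr}(Q^q)\le|\Omega|^t$ for all $q\ge1$. The expected number of sampled cycles of length $q$ is at most $(2m/N)^q\operatorname{tr}(Q^q)$. So the expected number of deleted edges is at most
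\[
 g^2(2t^2)^g|\Omega|^t=g^22^{-g}N .
\]
By Markov's inequality, at least $m/2$ edges survive with probability at least $0.99$.

\paragraph{Soundness.}
Suppose that the system has value at most $L^{-\gamma/3}$. For any $\varphi,\varphi'\colon\Omega\to\Z_L$, a step satisfies
\begin{equation}\label{eq:step}
 \Pr[\varphi'(\omega')-\varphi(\omega)=c]\le4L^{-\gamma/3}+1/L\le5L^{-\gamma/3}.
\end{equation}
Indeed, a restart succeeds with probability $1/L$. For the other steps, let each variable independently pick a uniform $\omega$ having that variable as its tail, and take the value $\varphi(\omega)$ or $\varphi'(\omega)$ by a fair coin. The expected value of this labeling is at least a quarter of the success probability of such a step.

Fix $f,f'\colon V\to\Z_L^t$. For each $i\in[t]$, apply \eqref{eq:step} to the $i$-th step of a move, conditioned on the rest of the move. It follows that $f'(w')-f(w)-c_{ww'}$ has a zero entry with probability at most $5tL^{-\gamma/3}$. The probability that, for some pair $f,f'$, this happens on at least $sm/2$ of the sampled edges is at most
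\[
 L^{2tN}\,2^m\,(5tL^{-\gamma/3})^{sm/2}\le2^{-N},
\]
by \eqref{eq:tL} and $\gamma st\ge18$. Reversing an edge amounts to exchanging $f$ and $f'$. So outside this event $G$ is $s$-sound, provided that $m/2$ edges survive.

\paragraph{Completeness.}
Fix a labeling $z_0$ of value at least $1-\gamma$, and let $z_0(\omega)$ be the label of the tail of $\omega$. A step is \emph{violated} if $z_0(\omega')-z_0(\omega)\ne c$. This has probability at most $2\gamma$. An edge is \emph{heavy} if more than $\eta t/2$ of its $t$ steps are violated. Let $B$ be the set of endpoints of heavy edges of $G$, and let $S$ be the set of vertices within distance $K$ of $B$. We claim that $G[S]$ is a forest with probability at least $1-2^{-r}$.

A \emph{chain} is a tree with at most $g$ edges and with $r$ marked edges, which can be ordered as $e_1,\dots,e_r$ so that the following holds. For each $j<r$ there is a path $P_j$ of $h$ edges, each of which separates $e_1,\dots,e_j$ from $e_{j+1}$.

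Suppose that $G[S]$ has a cycle. Its length exceeds $g$, so it contains a path through vertices $w_1,\dots,w_r$ spaced $b$ edges apart. Since $w_j\in S$, some connected subgraph with at most $K+1$ edges contains both $w_j$ and a heavy edge $e_j$. The union of the path and these subgraphs has at most $g$ edges, so it is a tree. It is a chain, with $P_j$ formed by the middle $h$ edges between $w_j$ and $w_{j+1}$. Hence it suffices to show that the sampled graph is unlikely to contain a chain whose marked edges are all heavy.

Fix an abstract chain with $q\le g$ edges, rooted at an endpoint of $e_1$. Give the root a uniform element of $V$. Going outward, give each edge a move conditioned on its starting vertex. Let $\rho$ be the probability that all marked edges are heavy in this process. Summing over the choices of $q$ distinct sampled edges and their orientations, the expected number of copies of the chain with all marked edges heavy is at most
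\[
 (2m)^qN^{1-q}\rho\le N(2t^2)^g\rho .
\]

The $t$ coordinates of the process are independent, so consider one of them. Condition on all steps on the root side of the first edge of $P_j$. With probability at least $1-\gamma$ some step on $P_j$ is a restart. In that case the step at $e_{j+1}$ has its unconditional law. Thus $e_{j+1}$ is violated in this coordinate with probability at most $3\gamma$, whatever happened at $e_1,\dots,e_j$. The number of violated steps on marked edges is therefore dominated by a binomial variable of mean $3\gamma rt$. Since $\eta/2=25\gamma$, we get $\rho\le2^{-\eta rt/2}$.

There are at most $4^g$ trees with at most $g$ edges, and hence at most $8^g$ abstract chains. Also $N\le2^r(4t^2)^g$. By \eqref{eq:tL}, the total expected number of copies is at most
\[
 2^r(64t^4)^g\,2^{-\eta rt/2}\le2^{-r},
\]
which proves the claim.

Suppose now that $G[S]$ is a forest. For each $i\in[t]$ there is $y_i\colon S\to\Z_L$ with $y_i(w')-y_i(w)=(c_{ww'})_i$ on all edges of $G[S]$. Choose $i\in[t]$, $a\in\Z_L$ and $\varrho\in[K]$ independently and uniformly. For $w=(\omega_1,\dots,\omega_t,\cdot)\in V$ put
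\[
 z(w)=\begin{cases}
  y_i(w)+a&\text{if }w\text{ is within distance }\varrho\text{ of }B,\\
  z_0(\omega_i)+a&\text{otherwise.}
 \end{cases}
\]
The shift $a$ makes $(i,z(w))$ uniform. Fix an edge. Its endpoints fall under different cases with probability at most $1/K\le\eta/2$. If both fall under the first case, its $i$-th equation holds. If both fall under the second, the edge is not heavy, so its $i$-th equation fails with probability at most $\eta/2$ over the choice of $i$. Hence $G$ is $\eta$-pointwise satisfiable.
\end{proof}

\section{Hardness Reduction}\label{sec:hardness}

In this section we turn two games into a metric space. Section~\ref{sec:longcodes} proves the soundness lemma for the first game, and Section~\ref{sec:tags} does the same for the second. Section~\ref{sec:metric} combines them.

\subsection{Partitions of Long Codes}\label{sec:longcodes}

Let $G=(V,E)$ be a $t$-fold game over $\Z_L$, and let $\Sigma=[t]\times\Z_L$. For an edge $(u,v)$ and a string $x$ indexed by $\Sigma$, define the permuted string $\pi_{uv}x$ by
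\[
 (\pi_{uv}x)_{(i,\,a+(c_{uv})_i)}=x_{(i,a)} .
\]
The next lemma says that, for a sound game, a partition of bounded rate is nearly constant on a typical long code.

\begin{lemma}\label{lem:collapse}
Let $k\ge2$ be a power of two and let $\xi\in(0,1)$. There are $\eta,s\in(0,1/2)$, depending only on $k$ and $\xi$, with the following property. Let $G$ be $s$-sound, and consider a random partition of $V\times[k]^\Sigma$ that separates
\begin{itemize}
\item $(u,x)$ from $(u,x')$ with probability at most $2/|\Sigma|$, whenever $x,x'$ differ in one position, and
\item $(u,x)$ from $(v,\pi_{uv}x)$ with probability at most $2\eta$, for every edge $(u,v)$ and every $x$.
\end{itemize}
Then, for a random vertex $u$ and independent uniform $x,x'\in[k]^\Sigma$, it separates $(u,x)$ from $(u,x')$ with probability at most $\xi$.
\end{lemma}

\begin{proof}
Put $\theta=\xi/48$ and $I=16\log_2k/\xi$, and take $j=j(I,\theta)$ from Theorem~\ref{thm:friedgut}. Put $\eta=\xi/16$ and $s=\xi/(8j^2)$.

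Give each cluster an independent uniform bit, and let $F_u(x)$ be the bit of the cluster of $(u,x)$. Writing the elements of $[k]$ in binary makes $F_u$ a Boolean function of $|\Sigma|\log_2k$ bits. Let
\[
 D(F)=\Pr_{x,x'}[F(x)\ne F(x')],\qquad \chi(u,v)=\Pr_x[F_u(x)\ne F_v(\pi_{uv}x)] .
\]
The hypotheses give $\E[\Inf(F_u)]\le\log_2k$ and $\E[\chi(u,v)]\le\eta$. The probability we want to bound equals $2\E[D(F_u)]$.

Fix the partition and the bits. For every $u$ with $\Inf(F_u)\le I$, let $H_u$ be the approximation of $F_u$ given by Theorem~\ref{thm:friedgut}. It depends only on a set $T_u\subseteq\Sigma$ of at most $j$ positions. Call an edge $(u,v)$ between two such vertices \emph{linked} if some $(i,a)\in T_u$ has $(i,a+(c_{uv})_i)\in T_v$.

At most a $j^2s$ fraction of the edges are linked. To see this, let each $u$ with nonempty $T_u$ pick $(i,a)\in T_u$ at random and set $f(u)=(a,\dots,a)$, and set $f=0$ elsewhere. Choose $f'$ independently in the same way. On a linked edge, $f'(v)-f(u)-c_{uv}$ has a zero entry with probability at least $1/j^2$.

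If both endpoints have total influence at most $I$ and the edge is not linked, then $H_u(x)$ and $H_v(\pi_{uv}x)$ are independent bits. They differ with probability at least $\min(q,1-q)\ge D(H_u)/2$, where $q=\Pr[H_u=1]$. Hence
\[
 D(F_u)\le D(H_u)+2\theta\le2(\chi(u,v)+2\theta)+2\theta .
\]
Now average over a random edge, the partition and the bits, and apply Markov's inequality to the influences of both endpoints. We obtain
\[
 2\E[D(F_u)]\le2\Bigl(2\eta+6\theta+\frac{2\log_2k}{I}+j^2s\Bigr)=\xi. \qedhere
\]
\end{proof}

\subsection{Tags and Simplices}\label{sec:tags}

Let $G=(V,E)$ be a $t$-fold game over $\Z_L$, and let $A=\Z_L^t$. The \emph{extended graph} of $G$ has vertex set $V\times A$, and joins $(u,a)$ to $(v,a+c_{uv})$ for every edge $(u,v)$. A \emph{tag} is an element of $(V\times A)^n$. For $b\in A^n$, the tag $\tau+b$ is obtained by adding $b_j$ to the $A$-part of coordinate $j$ of $\tau$, for every $j$. Tuples and multisets of tags are shifted by shifting each member.

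Fix $k\ge2$ and $\delta\in(0,1)$. A \emph{random simplex} is a tuple of tags $(\tau_0,\dots,\tau_k)$ whose $n$ coordinates are drawn independently as follows.
\begin{enumerate}
\item Pick a random edge $(y^0,y^1)$ of the extended graph.
\item Pick bits $\beta_0,\dots,\beta_k$. With probability $1-\delta/2$ they all equal one uniform bit. Otherwise they are independent and uniform.
\item Give $\tau_i$ the entry $y^{\beta_i}$.
\end{enumerate}
This distribution is invariant under permuting the tags and under shifts. By a simplex we always mean a tuple in its support. The $k+1$ \emph{faces} of a simplex are the multisets obtained by omitting one tag.

A coloring $C$ of all faces is \emph{proper} if $C(\sigma)=C(\sigma+b)$ implies that $b_j$ has a zero entry for at least $n/4$ indices $j$. A simplex is \emph{monochromatic} if all its faces have the same color.

\begin{lemma}\label{lem:simplex}
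Let $k\ge2$ and $\delta,\zeta\in(0,1)$. There are $n_0$ and $s\in(0,1/2)$, depending only on $k,\delta,\zeta$, such that for every $n\ge n_0$, every $s$-sound game and every proper coloring, a random simplex is monochromatic with probability less than $\zeta$.
\end{lemma}

\begin{proof}
Put $\kappa=\zeta/(2k+2)$ and $\alpha=\delta2^{-k-2}$. Choose a multiple $J$ of $2k$ with $(1-\alpha^{2k})^{J/(2k)}\le1/16$. Then choose $n_0$ and $s$ so that
\begin{equation}\label{eq:ns}
 e^{-n_0/48}+8Js<\kappa^{2J}/2 .
\end{equation}
Suppose that, under a proper coloring $C$, the set $\mathcal M$ of monochromatic simplices has probability at least $\zeta$.

Consider the following walk $\tau_1,\dots,\tau_{k+J}$. The first $k$ tags are those of a random simplex. Each further tag is drawn as the last tag of a random simplex, conditioned on its first $k$ tags being the $k$ preceding ones. Let $\sigma_i=(\tau_{i+1},\dots,\tau_{i+k})$ be the \emph{window} at time $i$, colored by the face that it forms. The windows form a stationary Markov chain. The $n$ coordinates of the walk are independent, and its law is invariant under shifts.

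\paragraph{Step 1: the walk often keeps its color.}
Suppose that, conditioned on the first $k$ tags forming some face $\sigma$, the probability of $\mathcal M$ is positive but less than $\kappa$. Then we remove from $\mathcal M$ all simplices having $\sigma$ as a face, and repeat. The set $\mathcal M$ stays invariant under permutations. So the removal costs at most $(k+1)\kappa$ times the probability that the first $k$ tags form $\sigma$. Each face is used at most once, so the total cost is at most $\zeta/2$.

The first $k+1$ tags of the walk now lie in $\mathcal M$ with probability at least $\zeta/2\ge\kappa$. Once in $\mathcal M$, the walk stays there for one more step with probability at least $\kappa$. Hence
\begin{equation}\label{eq:stay}
 \Pr[C(\sigma_0)=C(\sigma_J)]\ge\kappa^J .
\end{equation}

\paragraph{Step 2: from colors to labels.}
For a window $\sigma$, let $a(\sigma)\in A^n$ be the $A$-part of its first tag, and call $\bar\sigma=\sigma-a(\sigma)$ its \emph{shape}. Put $w=a(\sigma_J)-a(\sigma_0)$. For each shape $\bar\sigma$, let $\mu_{\bar\sigma}$ be the law of $C(\bar\sigma+a)$ for uniform $a\in A^n$. Use Lemma~\ref{lem:cs} to draw colors $C_{\bar\sigma}\sim\mu_{\bar\sigma}$. Then draw $F(\bar\sigma)$ uniformly among those $a$ with $C(\bar\sigma+a)=C_{\bar\sigma}$. All this is independent of the walk.

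Condition on $(\bar\sigma_0,\bar\sigma_J,w)$. By shift invariance $a(\sigma_0)$ is still uniform. So the conditional probability that $C(\sigma_0)=C(\sigma_J)$ is $\sum_q m_q$, where $q$ ranges over the colors and
\[
 m_q=\Pr_a[C(\bar\sigma_0+a)=C(\bar\sigma_J+a+w)=q]\le\min(\mu_{\bar\sigma_0}(q),\mu_{\bar\sigma_J}(q)).
\]
Consider the event that $C_{\bar\sigma_0}=C_{\bar\sigma_J}=C(\bar\sigma_J+F(\bar\sigma_0)+w)$. By Lemma~\ref{lem:cs} and the Cauchy--Schwarz inequality, its conditional probability is at least
\[
 \sum_{q:\,m_q>0}\frac{m_q}{2}\cdot\frac{m_q}{\mu_{\bar\sigma_0}(q)}\ge\frac12\Bigl(\sum_qm_q\Bigr)^2 .
\]
On this event $\bar\sigma_J+F(\bar\sigma_J)$ and $\bar\sigma_J+F(\bar\sigma_0)+w$ have the same color. Say that coordinate $j$ is a \emph{hit} if
\[
 F(\bar\sigma_J)_j-F(\bar\sigma_0)_j-w_j
\]
has a zero entry. Since $C$ is proper, the event implies that there are at least $n/4$ hits. By \eqref{eq:stay} and convexity, we can therefore fix $F$ so that, over the choice of the walk,
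\begin{equation}\label{eq:hits}
 \Pr[\text{there are at least }n/4\text{ hits}]\ge\kappa^{2J}/2 .
\end{equation}

\paragraph{Step 3: hits are rare.}
We look at one coordinate $j$ of the walk. Every bit string $(\beta_0,\dots,\beta_k)$ has probability at least $\alpha$, so the transitions have the following form.
\begin{itemize}
\item If the window takes two values, the next entry is one of them, each with probability at least $\alpha$.
\item If the window takes one value $y$, the next entry is either $y$ or a uniformly random neighbor of $y$. Both options have probability at least $\alpha$, and these probabilities do not depend on $y$.
\end{itemize}
Say that $j$ has a \emph{crossing at time $i$}, where $0\le i\le J-k$, if in this coordinate $\sigma_i$ and $\sigma_{i+k}$ are both constant, with different values. From any window, a crossing is produced by repeating the last entry $k$ times and then writing one of its neighbors $k$ times. This has probability at least $\alpha^{2k}$. So $j$ has no crossing with probability at most $1/16$. By independence, the probability that at least $n/8$ coordinates have no crossing is at most $e^{-n/48}$.

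Now condition on a crossing of $j$ at time $i$, and on the whole walk in all other coordinates. Let $(u,a)$ and $(v,a')$ be the two constant values. By stationarity and the form of the transitions, they are a random edge of the extended graph. In particular $(u,v)$ is a random edge of $G$ and $a'-a=c_{uv}$. Define
\[
 Y=F(\bar\sigma_0)_j-\bigl(a(\sigma_0)_j-a\bigr),\qquad
 Y'=F(\bar\sigma_J)_j-\bigl(a(\sigma_J)_j-a'\bigr).
\]
Then $j$ is a hit exactly when $Y'-Y-c_{uv}$ has a zero entry. The variable $Y$ is determined by the windows up to time $i$, and $Y'$ by the windows from time $i+k$ on. By the Markov property they are independent given $(u,a)$ and $(v,a')$, the law of $Y$ depends only on $(u,a)$, and the law of $Y'$ depends only on $(v,a')$. By shift invariance these laws depend only on $u$ and on $v$, respectively. They thus define random functions $f,f'\colon V\to A$. Since $G$ is $s$-sound, the conditional probability of a hit is at most $s$.

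Summing over $i$ and $j$, the expected number of hits that have a crossing is at most $nJs$. By Markov's inequality there are at least $n/8$ of them with probability at most $8Js$. Altogether, there are at least $n/4$ hits with probability at most $e^{-n/48}+8Js$. This contradicts \eqref{eq:ns} and \eqref{eq:hits}.
\end{proof}

\subsection{Reduction to Metric Spaces and the Proofs of the Main Theorems}\label{sec:metric}

We can now state the reduction from which all our results follow.

\begin{theorem}\label{thm:main}
Assume the Unique Games Conjecture. For every rational $\eps\in(0,1/2)$ there are a constant $R\ge1/\eps$ and a randomized polynomial time reduction from 3SAT to finite metric spaces of diameter at most $2R$ which has the following properties with probability at least $0.8$.
\begin{itemize}
\item \emph{Completeness:} If the formula is satisfiable, then $p(1)\le1$, $p(R)\le\eps$, and $p(\Delta)\le R$ for all $\Delta>0$.
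\item \emph{Soundness:} If the formula is unsatisfiable, then $p(\Delta)>2-\eps$ for all $\Delta<2R$.
\end{itemize}
\end{theorem}

\begin{proof}
We choose the constants in the following order, and apply Theorem~\ref{thm:pointwise} twice to the same formula.
\begin{enumerate}
\item Let $k\ge8/\eps$ be a power of two, and let $\xi=\eps/(8k)$. Take $\eta_1,s_1$ from Lemma~\ref{lem:collapse}.
\item Let $G_1$ be the game produced with parameters $\eta_1,s_1$. Let $\Sigma$ and $\pi_{uv}$ be as in Section~\ref{sec:longcodes} for this game.
\item Put $\ell=\min(\eta_1,1/|\Sigma|)$, $R=1/(\eps\ell)$ and $\delta=\ell/(10R)$.
\item Take $n_0,s_2$ from Lemma~\ref{lem:simplex} with $\zeta=\eps/16$. Choose $n\ge n_0$ with $e^{-\delta n/6}\le\eps/16$, and put $\eta_2=\eps\ell/(2n)$.
\item Let $G_2$ be the game produced with parameters $\eta_2,s_2$. Tags, simplices and faces refer to $G_2$.
\end{enumerate}
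Both applications succeed with probability at least $0.8$, and we assume that they do.

\paragraph{Construction.}
Two tags are \emph{close} if they differ in at most $\delta n$ coordinates, and in each of these their entries are adjacent in the extended graph. Two tags \emph{conflict} in a coordinate if their entries there are $(v,a)$ and $(v,a')$, with the same vertex $v$, and $a-a'$ has no zero entry.

The points of $X$ are the pairs $(u,x)$, where $u$ is a vertex of $G_1$ and $x$ is a string of pairwise close tags indexed by $\Sigma$. As $n$ and $|\Sigma|$ are constants, $X$ has polynomial size. Fix one position in $\Sigma$, and call the entry of $x$ at that position the \emph{leader} of $(u,x)$. Two points \emph{share a tag} if some tag occurs in both strings. We join distinct points by the following edges:
\begin{enumerate}[label=(\alph*)]
\item $(u,x)$ and $(u,y)$ with $\Ham(x,y)<1$, by an edge of length $\Ham(x,y)$;
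\item $(u,x)$ and $(v,\pi_{uv}x)$ for an edge $(u,v)$ of $G_1$, by an edge of length $\eta_1$;
\item any two points that share a tag, by an edge of length $1$;
\item any two points whose leaders conflict in no coordinate, by an edge of length $R$;
\item any two points, by an edge of length $2R$.
\end{enumerate}
Let $d$ be the shortest path metric. We call the edges of types (a)--(c) \emph{short}. A short edge has length at least $\ell$. Its endpoints share a tag, and both leaders are close to that tag.

\paragraph{Completeness.}
The partition into singletons has rate at most $1/\ell\le R$. So $p(\Delta)\le R$ for all $\Delta$.

Next, draw $(i,z)$ for $G_1$ as in Definition~\ref{def:game}, and group the points $(u,x)$ by the tag $x_{(i,z(u))}$. Points in one cluster share a tag, so the clusters have diameter at most $1$. The position $(i,z(u))$ is uniform in $\Sigma$, so an edge of type (a) is separated with probability equal to its length. An edge of type (b) is separated only if $z(v)-z(u)\ne(c_{uv})_i$, which has probability at most $\eta_1$. All other edges have length at least $1$. Hence $p(1)\le1$.

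Finally, draw $(i,z)$ for $G_2$. Define the \emph{offset} of a tag $((v_j,a_j))_{j\in[n]}$ to be
\[
 \bigl((a_j)_i-z(v_j)\bigr)_{j\in[n]}\in\Z_L^n ,
\]
and group the points by the offset of their leader. Tags with equal offsets conflict in no coordinate, so the clusters have diameter at most $R$. Two close tags have different offsets only if $z$ violates the $i$-th equation on one of at most $n$ specified edges of $G_2$. So a short edge is separated with probability at most $2n\eta_2=\eps\ell$. All other edges have length at least $R\ge1/\eps$. Hence $p(R)\le\eps$.

\paragraph{Soundness.}
We first observe that
\begin{equation}\label{eq:conflict}
 \text{points at distance less than $2R$ have leaders with fewer than $n/2$ conflicts.}
\end{equation}
A path of length less than $2R$ has no edge of type (e), at most one edge of type (d), and fewer than $2R/\ell$ short edges. Start from the two endpoints of the edge of type (d), or from two copies of any point on the path if there is no such edge. Their leaders have no conflict. Now move outward to the ends of the path. Each short edge changes a leader in at most $2\delta n$ coordinates, so the final number of conflicts is at most $4R\delta n/\ell<n/2$.

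Suppose that some random partition has clusters of diameter less than $2R$ and rate $p=2-\eps$. It separates any two points $(u,x)$ and $(u,y)$ with probability at most $p\cdot\Ham(x,y)$. For $\Ham(x,y)=1$ this holds because $p\ge1$.

Call a face or a simplex \emph{good} if its tags are pairwise close. This property is invariant under shifts. By the Chernoff bound, a random simplex is good with probability at least $1-e^{-\delta n/6}\ge1-\eps/16$. A \emph{random string over} a good face $\sigma$ has independent entries, each uniform among the $k$ members of $\sigma$. Identify these members with $[k]$ and pull the partition back. Lemma~\ref{lem:collapse} shows that, for a random vertex $u$ of $G_1$ and independent random strings $x,x'$ over $\sigma$,
\begin{equation}\label{eq:collapse}
 \Pr[(u,x)\text{ and }(u,x')\text{ are separated}]\le\xi .
\end{equation}

We define a random coloring $C$ of the faces. Draw the partition, one random vertex $u$ of $G_1$, and an independent random string $x_\sigma$ over each good face $\sigma$. Let $C(\sigma)$ be the cluster of $(u,x_\sigma)$. Every other face gets a color of its own.

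This coloring is always proper. Suppose that $C(\sigma)=C(\sigma+b)$. If $\sigma$ is not good, then $\sigma+b=\sigma$. This forces $b=0$, because in each coordinate distinct entries of a face lie over distinct vertices of $G_2$. If $\sigma$ is good, the two points that define the colors have leaders $\tau$ and $\tau'+b$, with $\tau,\tau'\in\sigma$. These leaders conflict in every coordinate $j$ where $\tau$ and $\tau'$ agree and $b_j$ has no zero entry. By \eqref{eq:conflict}, fewer than $n/2+\delta n\le3n/4$ of the $b_j$ have no zero entry.

Independently of $C$, draw a random simplex and a uniformly random pair of distinct indices $i,i'\in\{0,\dots,k\}$. Let $\sigma$ and $\sigma'$ be the faces that omit $\tau_i$ and $\tau_{i'}$. Let $Z$ be the probability that the simplex is good and $C(\sigma)\ne C(\sigma')$. In a simplex that is not monochromatic, at least $k$ of the $\binom{k+1}{2}$ pairs of faces have different colors. So Lemma~\ref{lem:simplex} gives
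\begin{equation}\label{eq:lower}
 Z\ge\Bigl(1-\frac\eps8\Bigr)\frac2{k+1}.
\end{equation}

For an upper bound, fix a good simplex and the indices $i,i'$. Draw a fresh random string $y$ over $\sigma$, by choosing an index in $\{0,\dots,k\}\setminus\{i\}$ for each position. Replacing the index $i'$ by $i$ gives a random string $y'$ over $\sigma'$, and $\E[\Ham(y,y')]\le1/k$. If $C(\sigma)\ne C(\sigma')$, then the partition separates two consecutive points among
\[
 (u,x_\sigma),\quad(u,y),\quad(u,y'),\quad(u,x_{\sigma'}).
\]
By \eqref{eq:collapse} we get $Z\le p/k+2\xi$. Together with \eqref{eq:lower}, this yields
\[
 p\ge\frac{2k}{k+1}\Bigl(1-\frac\eps8\Bigr)-2k\xi\ge2-\frac{3\eps}4,
\]
which contradicts $p=2-\eps$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:sep}, \ref{thm:rad} and \ref{thm:diam}]
Apply Theorem~\ref{thm:main} with a sufficiently small $\eps$.

In the completeness case, $\Delta\cdot p(\Delta)$ is at most $1\cdot R$ for $\Delta<1$, at most $R\cdot1$ for $1\le\Delta<R$, and at most $2R\eps\le R$ for $R\le\Delta<2R$. It is zero for $\Delta\ge2R$. So $\SEP(X)\le R$. In the soundness case, letting $\Delta$ increase to $2R$ gives $\SEP(X)\ge(4-2\eps)R$. This proves Theorem~\ref{thm:sep}.

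We always have $p(2\Delta)\le\prad(\Delta)\le p(\Delta)$. So $\prad(1)\le1$ in the completeness case. If $\eps<1/C$, then $C<R$, and $\prad(C)\ge p(2C)>2-\eps$ in the soundness case. This proves Theorem~\ref{thm:rad}.

Theorem~\ref{thm:diam} follows by taking $\Delta=R$.
\end{proof}

\section{Approximating the Separation Modulus}\label{sec:alg}

In this section we recall the algorithm of Krauthgamer and Roughgarden \cite{KR11} and record what it gives in our notation. It shows that the constants in our theorems cannot be improved.

\begin{theorem}[after \cite{KR11}]
In polynomial time one can approximate $\prad(\Delta)$ within a factor of $2$ and $\SEP(X)$ within a factor of $4$. One can also sample, in expected polynomial time, a partition with diameter at most $2\Delta$ and rate $2p(\Delta)$.
\end{theorem}

\begin{proof}
For $\Delta\ge0$, let $\lambda(\Delta)$ be the smallest $\lambda$ for which there are distributions $\mu_x$, each supported on the ball of radius $\Delta$ around $x$, with
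\[
 \TV(\mu_x,\mu_y)\le\lambda\cdot d(x,y)\quad\text{for all }x,y\in X .
\]
This is a linear program of polynomial size. Given a random partition of radius $\Delta$, fix a center for each cluster and let $\mu_x$ be the law of the center of the cluster of $x$. This shows that $\lambda(\Delta)\le\prad(\Delta)$. Conversely, apply Lemma~\ref{lem:cs} to an optimal solution and group the points $x$ by $C_x$. The resulting partition has radius at most $\Delta$ and rate $2\lambda(\Delta)$. Hence
\[
 \lambda(\Delta)\le\prad(\Delta)\le p(\Delta),\qquad p(2\Delta)\le\prad(\Delta)\le2\lambda(\Delta),
\]
which proves both claims about a single scale.

For $\Lambda=\sup_{\Delta>0}\Delta\cdot\lambda(\Delta)$, these inequalities give
\[
 \Lambda\le\SEP(X)=\sup_{\Delta>0}2\Delta\cdot p(2\Delta)\le4\Lambda .
\]
Let $0=d_0<d_1<\dots<d_q$ be the distinct distances in $X$. The function $\lambda$ is constant on each interval $[d_{i-1},d_i)$ and vanishes from $d_q$ on. So $\Lambda=\max_{i\in[q]}d_i\cdot\lambda(d_{i-1})$, which can be computed in polynomial time.
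\end{proof}

\end{document}
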